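# Pruning the Non-Equilibrium Quantum Dynamics of Trapped Ultracold Bosons with an Error Bound Independent of the Particle Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamical pruning accelerates multi-configurational simulations of bosons, but it has no error bound and does not remove the growth of the configuration space with the particle number $N$. We obtain both improvements for contact-interacting bosons in a one-dimensional hard-wall trap with an additional potential. Each number state receives an explicit multiplicative weight. We prove that the weighted norm of the exact wave function stays bounded over any finite time, uniformly in $N$ at fixed $g(N-1)$. Consequently, for every $\eta>0$, a set of $C\varepsilon^{-4-\eta}$ configurations represents the wave function up to a norm error $\varepsilon$. A closed, Hermitian system of $C\varepsilon^{-12-\eta}$ pruned equations of motion computes it to this accuracy. The constant $C$ is the same for all $N\ge2$, and the exponents do not depend on the propagation time. The results cover quenches from interacting ground states, in particular in an optical lattice or a double well.

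## I. Introduction

Trapped ultracold bosons are routinely driven out of equilibrium by sudden changes of the interaction or the confinement. The multi-configuration time-dependent Hartree method [1] in its bosonic version (MCTDHB) [2] describes the resulting correlated dynamics with $m$ moving orbitals. It needs $\binom{N+m-1}{N}$ coefficients, which limits both the particle number and the accuracy.

Several methods reduce this effort. Restricted active spaces [3] prescribe an excitation scheme. Dynamical pruning selects configurations during the propagation, for distinguishable degrees of freedom [4] and, in the work of Köhler *et al.* [5], for bosons. The latter reached speedups above seven for an optical lattice. However, its parameters are calibrated against unpruned runs, and all coefficients are still propagated. As its authors note, the growth of the Hilbert space remains.

A cost independent of $N$ is available from expansions around the condensate. Bogoliubov theory [6] and its higher-order corrections [7] have errors that vanish as $N\to\infty$. Le Hénaff, Lubich and Pickl [8] recently built a numerical method on the Bogoliubov ansatz for bounded interactions. These approaches are asymptotic in $N$ and do not guarantee a prescribed accuracy at a given $N$. For one-dimensional contact interactions, the mean-field limit was established with a rate in Ref. [9].

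Two further lines of work are close to ours. The first bounds the number of particles outside the condensate. Exponential tails are known for ground states [10, 11], and Ginzburg, Rademacher and De Palma [12] proved them for the dynamics. Their interactions are bounded or satisfy $w^2\le C(1-\Delta)$, which excludes the delta function. Moreover, such tails do not say which orbitals are occupied, so they do not bound the number of configurations. The second line uses multiplicative weights and the associated hyperbolic crosses, as Yserentant did for electrons [13]. Meng and Zhou [14] proved time-dependent estimates of this type for Coulomb systems, on time intervals that shrink with $N$.

In the present work we prove a multiplicative weighted bound for contact interactions that holds for every finite time and uniformly in $N$. To our knowledge, it yields the first pruning scheme for this system with a proven error and a size that is independent of $N$ and polynomial in the inverse error. The work is analytical and reports no simulations.

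Section II introduces the number state expansion, and Section III states the pruned equations and the main results. Sections IV and V contain the proofs. Section VI treats the physical setups of Ref. [5], and Section VII discusses limitations and perspectives. Auxiliary estimates are collected in two appendices.

## II. Key Aspects of the Number State Expansion

We consider $N\ge2$ bosons on $(0,\pi)$ with hard walls and set $\hbar=2\times\text{mass}=1$. With $K=-\partial_x^2$, the Hamiltonian is

$$H=\sum_i\big(K_i+V(x_i)\big)+\frac{\lambda}{N-1}\sum_{i<j}\delta(x_i-x_j).\tag{1}$$

The potential $V$ is real and belongs to the Sobolev space $H^1(0,\pi)$. The coupling $\lambda=g(N-1)$ may have either sign. Before the quench, the parameters are $V_0\in H^1$ and $\lambda_0\ge0$.

Let $\varphi_0(0)$ be the positive Gross–Pitaevskii minimizer for $(V_0,\lambda_0)$. It is the nondegenerate ground state of $h_0=K+V_0+\lambda_0\varphi_0(0)^2$. The initial orbitals $\varphi_j(0)$, $j\ge0$, are the eigenfunctions of $h_0$, with increasing eigenvalues $\epsilon_j=(j+1)^2+O(1)$. All orbitals obey

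$$i\partial_t\varphi_j=h(t)\varphi_j,\qquad h=K+v,\qquad v=V+\lambda|\varphi_0|^2-\frac\lambda2\int|\varphi_0|^4 .\tag{2}$$

Unlike the variational orbitals of MCTDHB, they can be computed before the coefficients.

We expand the exact solution as $\Psi(t)=\sum_{\vec n}C_{\vec n}(t)|\vec n;t\rangle$, where $n_j$ is the occupation of $\varphi_j(t)$. With $u(t)$ the propagator of $h(t)$, we work with

$$\Phi(t)=(u^\dagger)^{\otimes N}\Psi(t)=\sum_{\vec n}C_{\vec n}(t)|\vec n;0\rangle .$$

Let $p$ project onto $\varphi_0(0)$, let $q=1-p$, and define $\Lambda$ by $\Lambda\varphi_j(0)=(j+1)\varphi_j(0)$. The operators

$$\mathcal N=\sum_iq_i,\qquad \mathcal K_\sigma=1+\sum_i(q\Lambda^{2\sigma})_i$$

are diagonal in the number states. For an exchange-symmetric two-body operator $Y$, we write

$$\Sigma(Y)=\frac1{N-1}\sum_{i<j}Y_{ij},$$

and we call $Y$ *centered* if $p_2Yp_2=0$.

We also define $Y^\circ=Y-\bar Y\otimes1-1\otimes\bar Y+\langle\varphi_0|\bar Y|\varphi_0\rangle$. Here $\bar Y$ is the partial expectation of $Y$ with one particle in $\varphi_0(t)$. Then $H=\sum_ih_i+\lambda\Sigma(\delta^\circ)$, and therefore

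$$i\partial_t\Phi=\mathcal G(t)\Phi,\qquad \mathcal G=\lambda\Sigma(G),\qquad G=(u\otimes u)^\dagger\,\delta^\circ\,(u\otimes u).\tag{3}$$

By construction, $G(t)$ is centered.

Throughout, $0\le t\le T$. Constants $C,c>0$ may depend on $T,V,V_0,\lambda,\lambda_0$, on the exponents we fix, and on the constants in condition (7) below. They never depend on $N$ or on the cutoffs $R$ and $M$.

## III. Pruned Equations of Motion

Fix $0<s<1/4$. For $\kappa>0$ we assign to each configuration the weight

$$w_\kappa(\vec n)=\prod_{j\ge1}\big(1+\kappa(j+1)^s\big)^{n_j}.\tag{4}$$

It is the eigenvalue of $W_\kappa=B_\kappa^{\otimes N}$, where $B_\kappa=1+\kappa q\Lambda^s$. The weight thus penalizes both the number of excited particles and the height of their orbitals.

**Theorem 1.** *For every $T>0$ and $0<\kappa_0\le1$ there is $\kappa\in(0,\kappa_0]$ such that, for all $N\ge2$ and all initial states,*

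$$\sup_{0\le t\le T}\|W_\kappa\Phi(t)\|\le2\,\|W_{\kappa_0}\Phi(0)\| .\tag{5}$$

Since $W_\kappa\ge(1+\kappa)^{\mathcal N}$, this includes an exponential tail for the number of excitations, as in Ref. [12], now for the delta interaction.

With this $\kappa$, we keep the configurations $\mathcal P_R=\{\vec n:w_\kappa(\vec n)\le R\}$. Let $P_R$ be the corresponding projector and $Q_R=1-P_R$. The pruned equations of motion are

$$i\partial_t\Phi_R=P_R\,\mathcal G(t)P_R\,\Phi_R,\qquad\Phi_R(0)=P_R\Phi(0).\tag{6}$$

They conserve the norm, and coefficients outside $\mathcal P_R$ are neither stored nor propagated.

We call a family of normalized initial states *admissible* if, for some $\kappa_0\in(0,1]$,

$$\sup_N\Big(\|W_{\kappa_0}\Phi(0)\|+\|\mathcal K_1^{1/2}\Phi(0)\|\Big)<\infty .\tag{7}$$

Pure condensates are admissible. Section VI shows that interacting ground states are admissible for every $s<1/4$.

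**Theorem 2.** *Let the initial states be admissible, and let $\alpha>1/s$ and $\theta<1/3$. For all $N\ge2$, $R\ge3$ and $t\le T$,*

$$|\mathcal P_R|\le CR^{\alpha},\qquad\|Q_R\Phi(t)\|\le CR^{-1},\qquad\|\Phi(t)-\Phi_R(t)\|\le CR^{-\theta}.\tag{8}$$

Taking $s$ close to $1/4$ gives the two counts stated in the abstract. The error is measured against the exact solution of Eq. (1), so it includes the truncation of the orbital basis. A norm error $\varepsilon$ changes every normalized reduced density matrix by at most $2\varepsilon$ in trace norm.

## IV. Propagation of the Pruning Weight

The delta interaction is unbounded, but its time integral is small. We quantify this with a time-averaged norm and resum the Dyson series in that norm. Centering then removes the dependence on $N$, and unitarity allows us to iterate in time.

We first replace $\delta$ by the bounded function

$$\delta_M(x,y)=\sum_{\ell=0}^Mc_\ell(x)c_\ell(y),$$

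where $c_\ell\propto\cos\ell x$ is normalized. We define $G_M$ as in Eq. (3), with $\delta_M$ in place of $\delta$.

### A. Time-averaged norm of the interaction

Fix $\beta$ with $1/4+s<\beta<1/2$, and write $\langle x\rangle=(1+x^2)^{1/2}$. Let $I=[t_0,t_0+\tau]\subset[0,T]$ with $\tau\le1$. Let $Y(t)$ be a bounded two-body operator such that $Y$ and $Y^\dagger$ are strongly continuous. We define

$$\|Y\|_I=\tau\sup_{f,f'}\Big|\int_0^1\langle f(y),Y(t_0+\tau y)f'(y)\rangle\,dy\Big| ,\tag{9}$$

where $f,f'$ are unit vectors of $H^\beta(\mathbb R)$ with values in the two-body space. Such norms go back to Bourgain [15].

Clearly $\|Y^\dagger\|_I=\|Y\|_I\le\tau\sup_t\|Y(t)\|$. Bounded Lipschitz operator functions act boundedly on $H^\beta$, so

$$\|XYX'\|_I\le C\,\|X\|_{\rm Lip}\,\|Y\|_I\,\|X'\|_{\rm Lip}.\tag{10}$$

Here $\|\cdot\|_{\rm Lip}$ is the supremum norm plus the Lipschitz constant.

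**Lemma 1.** *Let $0<\kappa\le1$ and $\hat G_M=(B_\kappa\otimes B_\kappa)G_M(B_\kappa\otimes B_\kappa)^{-1}$. Then, with $C$ independent of $\kappa$ and $\tau$,*

$$\|G_M\|_I\le C\tau^{1/2},\qquad\|\hat G_M-G_M\|_I\le C\kappa\,\tau^{1/2-s}.$$

*Proof.* We begin with $e^{-itK}$ in place of $u$, with $F=1+\kappa K^{s/2}$ in place of $B_\kappa$, and with $\delta_M$ in place of $\delta_M^\circ$.

By Eq. (B1), it suffices to sum absolute values over signed momenta with $j+k=j'+k'$. Put $E=j^2+k^2$ and $E'=j'^2+k'^2$. Then

$$(j-j')(j-k')=(E-E')/2 .$$

After exchanging $j'$ and $k'$ if necessary, the integer $d=|j-j'|=|k-k'|$ therefore satisfies $d^2\le|E-E'|$.

Conjugation with $F\otimes F$ multiplies the matrix element by $r=F_jF_k/(F_{j'}F_{k'})$, where $F_j=1+\kappa|j|^s$. Since $r^{\pm1}\le(1+\kappa d^s)^2$, we have

$$|r-1|\le3\kappa|E-E'|^s .$$

It remains to treat a factor $|E-E'|^\nu$ with $\nu=0$ or $\nu=s$. Multiplication by the indicator of $[0,1]$ is bounded on $H^\beta$ because $\beta<1/2$, so we may absorb it into $f$. By Plancherel's theorem, the integral in Eq. (9) is bounded by

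$$\int d\Omega\sum_{j+k=j'+k'}|E-E'|^\nu\,|\hat f_{jk}(\Omega+\tau E)|\,|\hat f'_{j'k'}(\Omega+\tau E')| .$$

We use $|E-E'|\le2\tau^{-1}\langle\Omega+\tau E\rangle\langle\Omega+\tau E'\rangle$ and apply the Cauchy–Schwarz inequality at fixed $\Omega$ and $P=j+k$. This gives the bound

$$C\tau^{-\nu}\sup_{\Omega,P}\sum_j\big\langle\Omega+\tau\big(j^2+(P-j)^2\big)\big\rangle^{-2(\beta-\nu)} .$$

For $L\ge1$, the bracket is at most $L$ for no more than $C(L/\tau)^{1/2}$ values of $j$. As $2(\beta-\nu)>1/2$, a dyadic summation bounds the sum by $C\tau^{-1/2}$. Including the prefactor $\tau$ in Eq. (9), we obtain $C\tau^{1/2-\nu}$.

We now restore $u$ and $B_\kappa$. The unitary $e^{itK}u(t)$ is Lipschitz, so Eq. (10) permits the return to $u$. By Appendix A,

$$u^\dagger Fu=B_\kappa+\kappa Z(t),\qquad\|Z\|_{\rm Lip}\le C .$$

Set $J=B_\kappa(u^\dagger Fu)^{-1}$. Then $J^{-1}=1+\kappa ZB_\kappa^{-1}$ and $J=1-\kappa Z(u^\dagger Fu)^{-1}$, which implies $\|J^{\pm1}-1\|_{\rm Lip}\le C\kappa$. Conjugation with $B_\kappa$ is conjugation with $u^\dagger Fu$ followed by conjugation with $J$. Equation (10) thus gives both estimates for the $\delta_M$ part of $G_M$.

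The remaining one-body terms contain $\bar\delta_M$, the truncated cosine series of $|\varphi_0|^2$. It is bounded in $H^1$ uniformly in $M$. By Eq. (A1), conjugation with $F$ changes it by at most $C\kappa$ in operator norm, and so does conjugation with $J$. These terms contribute $C\tau$ and $C\kappa\tau$, respectively. ∎

### B. Resummation of the Dyson series

Estimating each Dyson term separately would restrict $r$ particles to times that shrink with $r$. We avoid this by grouping terms, in the spirit of the Klainerman–Machedon board game [16].

**Lemma 2.** *Let $U_r(z)$ be the propagator across $I$ generated by $z\sum_{i<j\le r}Y_{ij}(t)$, with $z\in\mathbb C$. There are $c_0>0$ and $C_0\ge1$, depending only on $\beta$, such that*

$$\|U_r(z)\|\le C_0^{\,r}\qquad\text{whenever}\qquad|z|\,r\,\|Y\|_I\le c_0 .$$

*Proof.* Dyson terms of order $n$ are labeled by words $(e_1,\dots,e_n)$ of particle pairs. Call two words equivalent if they differ by exchanges of adjacent disjoint pairs. Operators on disjoint pairs commute, so the terms of one class sum to

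$$(-iz\tau)^n\int_{[0,1]^n}\Theta(y)\,Y_{e_n}(t_0+\tau y_n)\cdots Y_{e_1}(t_0+\tau y_1)\,dy .\tag{11}$$

The indicator $\Theta$ requires only that the times increase along the interactions of each individual particle.

Let $\chi(y)=e^{-y}$ for $y>0$ and $\chi(y)=0$ otherwise. For a particle involved at positions $k_1<\dots<k_l$, its constraint equals

$$e\,\chi(1-y_{k_l})\,\chi(y_{k_l}-y_{k_{l-1}})\cdots\chi(y_{k_2}-y_{k_1})\,\chi(y_{k_1}).$$

We give each particle its own time variable and put $b=\beta/2+1/4\in(1/4,1/2)$. Expression (11) is then a composition of the following maps between Hilbert spaces.

1. A particle enters by $\psi\mapsto\chi\psi\in H^b$. It leaves by pairing an element of $H^{-b}$ with $\chi(1-\cdot)$. Both maps have norm $\|\chi\|_{H^b}<\infty$.
2. Between two interactions, convolution with $\chi$ acts. Its multiplier is $(1+i\omega)^{-1}$, so it maps $H^{-b}$ to $H^b$ with norm at most one.
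3. An interaction is the map $H^b\otimes H^b\to H^{-b}\otimes H^{-b}$ defined by the form $\tau\int_0^1\langle f(y,y),Y(t_0+\tau y)f'(y,y)\rangle\,dy$.

The Cauchy–Schwarz inequality and

$$\int\langle\omega\rangle^{-2b}\langle\Omega-\omega\rangle^{-2b}\,d\omega\le C\langle\Omega\rangle^{-2\beta}$$

show that restriction to equal times maps $H^b\otimes H^b$ boundedly into $H^\beta$. The third map therefore has norm at most $C_b\|Y\|_I$.

The identification of this composition with Eq. (11) is immediate if $\chi$ is mollified, which does not increase $|\hat\chi|$. Dominated convergence removes the mollification. Hence Eq. (11) has norm at most $(e\|\chi\|_{H^b}^2)^r\,x^n$, where $x=C_b|z|\,\|Y\|_I$.

It remains to sum $x^n$ over classes. Moving each pair as early as possible arranges a class into layers, the Cartier–Foata normal form [17]. Each layer consists of disjoint pairs, and each pair outside the first layer meets a pair of the preceding layer.

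Assume $xr\le1/4$. We claim that all continuations of a layer with $l$ pairs have total weight at most $4^l$. Each of its $2l$ particles has at most one partner in the next layer. Induction on the depth thus bounds the weight by $(1+4xr)^{2l}\le4^l$. Summing over the first layer gives at most $(1+4xr)^r\le2^r$. The lemma follows with $c_0=1/(4C_b)$ and $C_0=2e\|\chi\|_{H^b}^2$. ∎

### C. Elimination of the particle number

**Lemma 3.** *There are $c_1>0$ and $\rho>16$, depending only on $\beta$, with the following property. If $Y$ is centered and $\|Y\|_I\le c_1$, the propagator $U$ across $I$ generated by $\Sigma(Y)$ satisfies $\|U\rho^{-\mathcal N}\|\le16$ for all $N\ge2$.*

*Proof.* For $S\subset\{1,\dots,N\}$, let $U_S(z)$ be the propagator of Lemma 2 for the particles in $S$. Define

$$L_S(z)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}U_{S'}(z).$$

This entire function collects the Dyson terms in which exactly the particles of $S$ interact. Thus $U=\sum_SL_S(z_*)$ with $z_*=1/(N-1)$. Lemma 2 gives $\|L_S(z)\|\le(2C_0)^{|S|}$ on the disc $|z|\le c_0/(c_1|S|)$. The ratio of $z_*$ to this radius is at most $\zeta|S|/N$, where $\zeta=2c_1/c_0\le1$ will be chosen below.

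Let $\Pi_X$ apply $q$ to the particles in $X$ and $p$ to all others. Fix $X,X'$, and put

$$k=|X\setminus X'|,\qquad l=|X'\setminus X|,\qquad n=|X\cap X'| .$$

The block $\Pi_XL_S\Pi_{X'}$ vanishes unless $S$ contains the $k+l$ particles that change status. Besides these, $S$ contains a subset $S_1$ of $X\cap X'$ and some number $\nu$ of particles outside $X\cup X'$.

Each of these $\nu$ particles must interact at least twice, because $p_jY_{ij}p_j=0$. The block therefore vanishes at $z=0$ to order at least $\nu+(k+l)/2$. The Schwarz lemma yields

$$\|\Pi_XL_S(z_*)\Pi_{X'}\|\le(2C_0)^{|S|}\big(\zeta|S|/N\big)^{\nu+(k+l)/2}.$$

There are at most $N^\nu/\nu!$ choices for the $\nu$ particles. We use $|S|^j\le j!\,e^{|S|}$ for $j=\nu,k,l$, and set $C_1=2e^2C_0$. If $C_1\zeta\le1/2$, summation over $\nu$ and $S_1$ gives

$$\|\Pi_XU\Pi_{X'}\|\le2\,(2C_1)^n\,(C_1\sqrt\zeta)^{k+l}\Big(\frac{k!\,l!}{N^{k+l}}\Big)^{1/2}.\tag{12}$$

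Consider the matrix with entry one for each pair $(X,X')$ of given $(n,k,l)$ and zero otherwise. Its row sums are at most $2^{n+k}N^l/l!$, and its column sums are at most $2^{n+l}N^k/k!$. By Schur's test, its norm is at most the geometric mean of these numbers. The powers of $N$ and the factorials cancel against Eq. (12), leaving

$$\|U\rho^{-\mathcal N}\|\le2\sum_{n,k,l\ge0}(4C_1/\rho)^n\big(C_1\sqrt{2\zeta}\big)^{k+l}.$$

For $\rho=8C_1$ and $\zeta=1/(8C_1^2)$, the right-hand side equals $16$. ∎

Lemma 3 loses a fixed factor per excitation. The loss becomes small when the generator is almost Hermitian.

**Lemma 4.** *Let $Y=Y'+iY''$ be centered, with $Y'$ and $Y''$ Hermitian, and let $0<\vartheta\le1$. If $\|Y'\|_I\le c_1/2$ and $\|Y''\|_I\le c_1\vartheta/4$, then $\|U\rho^{-\vartheta\mathcal N}\|\le16^\vartheta$.*

*Proof.* On the strip $0\le\operatorname{Re}\xi\le1$, consider the centered operators

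$$Y_\xi=Y'+i\,\frac{\tan(\pi\xi/4)}{\tan(\pi\vartheta/4)}\,Y''$$

and the propagators $U_\xi$ generated by $\Sigma(Y_\xi)$. Since $|\tan(\pi\xi/4)|\le1$ and $\tan(\pi\vartheta/4)\ge\vartheta/2$, we have $\|Y_\xi\|_I\le c_1$. For imaginary $\xi$, the operator $Y_\xi$ is Hermitian.

The bounded analytic function $U_\xi\rho^{-\xi\mathcal N}$ thus has norm one for $\operatorname{Re}\xi=0$. By Lemma 3, its norm is at most $16$ for $\operatorname{Re}\xi=1$. The three-lines theorem at $\xi=\vartheta$ proves the claim. ∎

### D. Proof of Theorem 1

Let $U_M$ be the propagator across $I$ generated by $\lambda\Sigma(G_M)$. Then $W_\kappa U_MW_\kappa^{-1}$ is generated by $\Sigma(\lambda\hat G_M)$. The operator $\hat G_M$ is centered because $B_\kappa$ commutes with $p$.

Put $\vartheta=\kappa/(3\ln\rho)$. By Lemma 1, the anti-Hermitian part of $\lambda\hat G_M$ has norm at most $C\kappa\tau^{1/2-s}$. The Hermitian part has norm at most $C\tau^{1/2-s}$. Lemma 4 therefore applies for all $\tau\le\tau_0$, where $\tau_0>0$ is independent of $\kappa$, $M$ and $N$.

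For $x\ge1$ and $\kappa\le1$,

$$\rho^\vartheta(1+\kappa x)=e^{\kappa/3}(1+\kappa x)\le1+2\kappa x .$$

Hence $\rho^{\vartheta\mathcal N}W_\kappa\le W_{2\kappa}$. Also $16^\vartheta\le e^{\kappa/3}$, so for every state $\xi$,

$$\|W_\kappa U_M\xi\|\le e^{\kappa/3}\,\|W_{2\kappa}\,\xi\| .$$

We iterate over $n=\lceil T/\tau_0\rceil$ steps, starting from $\kappa=2^{-n}\kappa_0$. The prefactors multiply to at most $e^{\kappa_0/3}<2$.

Finally, for fixed $N$ the propagators converge strongly as $M\to\infty$ (Appendix B). Fatou's lemma gives Eq. (5). ∎

## V. Accuracy of the Pruned Dynamics

### A. Form bound

For $1/2<\sigma\le1$, let $\|f\|_\sigma^2=\langle f,(\Lambda_1^{2\sigma}+\Lambda_2^{2\sigma})f\rangle$ on two-body states. Let $|Y|_\sigma$ be the smallest constant with $|\langle f,Yf'\rangle|\le|Y|_\sigma\|f\|_\sigma\|f'\|_\sigma$. Appendix B shows that $|G(t)|_\sigma\le C$.

The next lemma and the energy estimate after it follow the kinetic-energy method of Nam and Napiórkowski [18].

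**Lemma 5.** *If $Y$ is centered and $\xi,\xi'$ are bosonic states, then*

$$|\langle\xi,\Sigma(Y)\xi'\rangle|\le10\,|Y|_\sigma\,\|\mathcal K_\sigma^{1/2}\xi\|\,\|\mathcal K_\sigma^{1/2}\xi'\| .$$

*Proof.* With $\Pi=p_1p_2$, centering gives

$$Y=(1-\Pi)Y(1-\Pi)+q_1q_2Y\Pi+\Pi Yq_1q_2 .$$

By symmetry, $\langle\xi,\Sigma(Y)\xi'\rangle=\frac N2\langle\xi,Y_{12}\xi'\rangle$ and $\|(1-\Pi)\xi\|_\sigma^2\le\frac4N\langle\xi,\mathcal K_\sigma\xi\rangle$. The first term thus contributes the constant $2$.

Let $a_j$ annihilate $\varphi_j(0)$, and set $y_{jk}=\langle\varphi_j\varphi_k|Y|\varphi_0\varphi_0\rangle$ with the initial orbitals. The second term gives

$$\frac1{2(N-1)}\sum_{j\ge1}a_j^\dagger\,a^\dagger(\psi_j)\,a_0^2,\qquad\psi_j=\sum_{1\le k\le j}(2-\delta_{jk})\,y_{jk}\,\varphi_k(0).$$

The definition of $|Y|_\sigma$ implies $\sum_j(j+1)^{-2\sigma}\|\psi_j\|^2\le16|Y|_\sigma^2$. Furthermore,

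$$\|a^\dagger(\psi_j)a_0^2\xi'\|\le N\|\psi_j\|\,\|(\mathcal N+1)^{1/2}\xi'\| .$$

The Cauchy–Schwarz inequality in $j$, with weights $(j+1)^{\pm2\sigma}$, gives the constant $4$. The third term follows by taking adjoints. ∎

### B. Proof of Theorem 2

*Counting.* For $\alpha s>1$,

$$\sum_{\vec n}w_\kappa(\vec n)^{-\alpha}\le\prod_{j\ge1}\Big[1-\big(1+\kappa(j+1)^s\big)^{-\alpha}\Big]^{-1}<\infty .\tag{13}$$

The right-hand side does not contain $N$. This proves the first bound in Eq. (8), and Theorem 1 gives the second.

*Kinetic energy.* Lemma 5 with $\sigma=3/4$ implies $\pm\mathcal G\le\frac12\mathcal K_1+C(\mathcal N+1)$. Put $D=q(\Lambda^2+c_*)$ with a sufficiently large constant $c_*$. Then

$$\tfrac12\mathcal K_1\le\mathcal E(t):=\sum_iD_i+\mathcal G(t)+c_*\le C\mathcal K_1 .$$

Since $P_R$ commutes with $\sum_iD_i$, Eq. (6) gives

$$\frac d{dt}\langle\Phi_R,\mathcal E\Phi_R\rangle=\lambda\langle\Phi_R,\Sigma(Y)\Phi_R\rangle,\qquad Y=\partial_tG+i[G,D_1+D_2].$$

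This $Y$ is centered, because $G(t)$ is centered for all $t$ and $D$ commutes with $p$. With $X=u^\dagger hu-D$, it equals

$$Y=i[X_1+X_2,G]+(u\otimes u)^\dagger(\partial_t\delta^\circ)(u\otimes u).$$

By Appendix A, $X$ is bounded on $L^2$ and on $H_0^1$, and $\partial_t\delta^\circ$ is bounded. Hence $|Y|_1\le C$. Lemma 5 and Gronwall's inequality yield

$$\|\mathcal K_1^{1/2}\Phi_R(t)\|\le C .\tag{14}$$

The same bound holds for $\Phi$. Indeed, let $R\to\infty$ at fixed $N$. Lemma 5 bounds $\partial_t\Phi_R$ in the dual of the form domain of $\mathcal K_1$. A subsequence therefore converges weakly, at each $t$, to a solution of Eq. (3) obeying Eq. (14). Such solutions are unique, because the difference of two of them has constant norm.

*Error.* The difference $\xi=P_R\Phi-\Phi_R$ vanishes initially and satisfies

$$\frac d{dt}\|\xi\|^2=2\operatorname{Im}\langle\xi,\mathcal GQ_R\Phi\rangle\le C\,\|\mathcal K_\sigma^{1/2}\xi\|\,\|\mathcal K_\sigma^{1/2}Q_R\Phi\| .$$

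Hölder's inequality gives $\mathcal K_\sigma\le\mathcal K_1^\sigma(\mathcal N+1)^{1-\sigma}$. Moreover, $\mathcal N\le\ln W_\kappa/\ln(1+\kappa)$. Together with Theorem 1, this implies

$$\|(\mathcal N+1)^{1/2}\xi\|\le C\sqrt{\ln R}\,\|\xi\|,\qquad\|(\mathcal N+1)^{1/2}Q_R\Phi\|\le C\sqrt{\ln R}/R .$$

Using Eq. (14) for both states, we find that $x=\sup_{t\le T}\|\xi\|$ obeys $x^2\le C(x\ln R/R)^{1-\sigma}$. Thus

$$x\le C\,(\ln R/R)^{(1-\sigma)/(1+\sigma)} .$$

The exponent tends to $1/3$ as $\sigma\downarrow1/2$. Adding $\|Q_R\Phi\|$ completes the proof. ∎

The set $\mathcal P_R$ involves at most $(R/\kappa)^{1/s}$ orbitals and $C\ln R$ excited particles. Lemma 5 with $\sigma=3/4$ therefore gives

$$\|P_R\mathcal GP_R\|\le\Gamma_R:=CR^{2/s}.$$

The formula for $Y$ bounds the time derivative of this matrix by a power of $R$ as well. Given the orbitals, integrating Eq. (6) thus takes a number of arithmetic operations that is polynomial in $1/\varepsilon$ and bounded independently of $N$.

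### C. Magnitude criterion

Reference [5] deactivates configurations with $|C_{\vec n}|^2\le\gamma$. Our estimates put this criterion on a rigorous footing in two ways.

First, let $2/3<\mu<1$, and assume admissibility for some $s$ with $2\mu s>1-\mu$. Hölder's inequality, Theorem 1 and Eq. (13) with $\alpha=2\mu/(1-\mu)$ give $\sum_{\vec n}|C_{\vec n}|^{2\mu}\le C$. Hence the exact coefficients satisfy

$$\#\{\vec n:|C_{\vec n}|^2>\gamma\}\le C\gamma^{-\mu},\qquad\sum_{|C_{\vec n}|^2\le\gamma}|C_{\vec n}|^2\le C\gamma^{1-\mu}.$$

Second, the Hermitian scheme of Ref. [5] can be run inside $\mathcal P_R$. One selects the inactive configurations at intervals $\tau_{\rm p}$ and omits the block of $P_R\mathcal GP_R$ that connects them to each other.

At a selection time, the inactive part of the state has norm at most $\sqrt{\gamma|\mathcal P_R|}$. It grows by at most $2\Gamma_R\tau_{\rm p}$ before the next selection. By Duhamel's formula, the additional error is at most

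$$T\,\Gamma_R\Big(\sqrt{\gamma|\mathcal P_R|}+2\Gamma_R\tau_{\rm p}\Big).$$

Values of $\gamma$ and $\tau_{\rm p}$ that are polynomially small in $\varepsilon$ therefore suffice for all $N$ at once.

## VI. Application to Quenches of Trapped Bosonic Ensembles

### A. Interacting ground states

The protocols of Ref. [5] start from the many-body ground state, so we must verify condition (7) for it. We use the positive-type argument familiar from Ref. [19] and a weighted eigenvalue identity, as in proofs of exponential tails [11].

**Proposition 3.** *For every $s<1/4$, the ground states of Eq. (1) with parameters $(V_0,\lambda_0)$, $\lambda_0\ge0$, are admissible.*

*Proof.* Up to a constant, the Hamiltonian is

$$H'=\sum_i(h_0-\epsilon_0)_i+\lambda_0\Sigma(\delta^\circ).$$

Its expectation in the pure condensate vanishes, so its ground-state energy is at most zero. Its first term is at least $c(\mathcal K_1-1)$.

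Put $X_\ell=c_\ell-\langle\varphi_0|c_\ell|\varphi_0\rangle$, so that $\delta_M^\circ=\sum_{\ell\le M}X_\ell\otimes X_\ell$. Then

$$\Sigma(\delta_M^\circ)=\frac1{2(N-1)}\sum_{\ell\le M}\Big[\Big(\sum_iX_\ell(x_i)\Big)^2-\sum_iX_\ell(x_i)^2\Big]\ge-C(M+1).$$

Lemma 5 and Eq. (B2) give $\pm\Sigma(\delta^\circ-\delta_M^\circ)\le CM^{-1/2}\mathcal K_1$. Fixing $M$ large, we obtain

$$H'\ge c\,\mathcal K_1-C .\tag{15}$$

This already bounds $\langle\mathcal K_1\rangle$ in the ground state $\Psi$.

For the weighted norm, let $B=1+\kappa q\min(\Lambda^s,L)$ with a cutoff $L$ and $\kappa\le1$. Put $W=B^{\otimes N}$ and $\Xi=W\Psi$. Testing the eigenvalue equation with $W^2\Psi$ gives

$$0\ge\langle\Xi,H'\Xi\rangle+\lambda_0\operatorname{Re}\langle\Xi,\Sigma(Y)\Xi\rangle,\qquad Y=(B\otimes B)\delta^\circ(B\otimes B)^{-1}-\delta^\circ .$$

The operator $Y$ is centered. We have $|(B\otimes B)^{\pm1}-1|\le3\kappa(\Lambda\otimes\Lambda)^s$ and $1-2s>1/2$. Therefore $|Y|_1\le C\kappa|\delta^\circ|_{1-2s}\le C\kappa$, uniformly in $L$.

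For small $\kappa$, Lemma 5 and Eq. (15) imply $\langle\Xi,\mathcal K_1\Xi\rangle\le C_2\|\Xi\|^2$. At least half of $\|\Xi\|^2$ thus comes from number states with $\mathcal K_1\le2C_2$. On these states, $W\le e^{\kappa\mathcal K_1}\le e^{2\kappa C_2}$. Hence $\|\Xi\|^2\le2e^{4\kappa C_2}$, and we let $L\to\infty$. ∎

### B. Optical lattice and double well

The lattice of Ref. [5] is a $\sin^2$ potential between hard walls. After rescaling, its interaction quench has exactly the form (1), with $V=V_0$ and $\lambda\ne\lambda_0$. Theorems 1 and 2 apply for any lattice depth, any number of wells and any quench amplitude.

The double well of Ref. [5] is a harmonic trap in which a Gaussian barrier is switched on. It is covered once it is placed in a hard-wall interval, as in a calculation on a finite grid. The interval may have any length, but the constants depend on that length.

In both cases, a prescribed accuracy is reached with a number of coefficients that remains bounded as $N$ grows at fixed $\lambda_0$ and $\lambda$. By comparison, the scheme of Ref. [5] propagates of order $N^{m-1}$ coefficients at fixed $m$.

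## VII. Conclusions and Outlook

We have shown that the growth of the configuration space with the particle number can be removed, with a proven error, for contact-interacting bosons in one dimension. The number of coefficients is polynomial in the inverse accuracy. Its exponent does not depend on the time, the potential or the coupling. The same bound covers few-body systems and arbitrarily large condensates.

The result has definite limits. It is uniform at fixed $g(N-1)$, not at fixed $g$. Our prefactors grow very rapidly with $T$ and $|\lambda|$, so the theorems do not predict a speedup for the particular simulations of Ref. [5]. The exponents $4$ and $12$ are upper bounds and are not claimed to be optimal. The one-body equation (2) is taken as exactly solved. Equation (6) conserves the norm but in general not the energy.

It remains open whether the variational orbitals of MCTDHB obey the same bound. Lemmas 2–4 use only centering and the norm (9). Extending Theorem 1 to other pair interactions or geometries therefore mainly requires an analogue of Lemma 1.

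## Appendix A: One-Body Estimates

Multiplication by an $H^1$ function is bounded on $L^2$ and on $H_0^1$. The cubic nonlinearity is continuously differentiable on $H_0^1$. Conservation of mass and energy, together with the Gagliardo–Nirenberg inequality, makes $\varphi_0(t)$ global for either sign of $\lambda$.

The eigenvalue equation shows that $K\varphi_j(0)\in H_0^1$. Standard semigroup theory [20, Ch. 6] then gives $\varphi_j\in C^1([0,T];H_0^1)$ and $v\in C^1([0,T];H^1)$. By Gronwall's inequality, $u$ and $u^\dagger$ are bounded on $H_0^1$.

The operator $\Lambda^2-K$ is bounded. By interpolation, the norms $\|\Lambda^\sigma f\|$, $\|K^{\sigma/2}f\|$ and $\|K^{\sigma/2}uf\|$ are therefore equivalent for $0\le\sigma\le1$. Furthermore,

$$u^\dagger hu=h(0)+\int_0^tu^\dagger(\partial_tv)\,u\,dt' .$$

Both $h(0)-h_0$ and $h_0-\Lambda^2$ are bounded on $L^2$ and on $H_0^1$. Hence so is $u^\dagger hu-D$.

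Let $A=K^{s/2}$. In the sine basis, the matrix of $c_\ell$ has entries of modulus at most one, which vanish unless $\ell=|j\pm j'|$. Each row and column has at most three such entries, and on them $|j^s-j'^s|\le\ell^s$. Thus $\|[A,c_\ell]\|\le3\ell^s$. For $f=\sum_\ell f_\ell c_\ell\in H^1$, the Cauchy–Schwarz inequality and $s<1/2$ give

$$\|[A,f]\|\le3\sum_\ell\ell^s|f_\ell|\le C\|f\|_{H^1}.\tag{A1}$$

Finally, consider $Z(t)=u^\dagger Au-q\Lambda^s$. Its derivative $iu^\dagger[v,A]u$ is bounded by Eq. (A1). Operator monotonicity of $x^{s/2}$ gives $\|A-\Lambda^s\|\le\|K-\Lambda^2\|^{s/2}$, so $Z(0)$ is bounded. Hence $\|Z\|_{\rm Lip}\le C$.

## Appendix B: Convergence of the Regularized Interaction

Let $f_{jk}$ be the sine coefficients of a two-body state. Extend them to nonzero signed integers by $f_{jk}=f_{|j||k|}$, and set them to zero if $jk=0$. The selection rule $\ell=|j\pm j'|=|k\pm k'|$ gives

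$$|\langle f,\delta_Mf'\rangle|\le\sum_{j+k=j'+k'}|f_{jk}|\,|f'_{j'k'}| .\tag{B1}$$

This estimate holds term by term. Any factor multiplying the matrix elements can therefore be carried into the sum. For $\delta-\delta_M$, only terms with $|j-j'|>M$ occur, and then $|j|$ or $|j'|$ exceeds $M/2$.

The Cauchy–Schwarz inequality at fixed $j+k$, with weights $|j|^{\pm2\sigma}$, yields

$$|\delta|_\sigma\le C,\qquad|\delta-\delta_M|_\sigma\le CM^{1/2-\sigma}\qquad(1/2<\sigma\le1).\tag{B2}$$

By Appendix A, these bounds are preserved by the map $Y\mapsto Y^\circ$ and by conjugation with $u\otimes u$.

For fixed $N$, Eq. (B2) implies that the Hamiltonian (1) with $\delta_M$ converges to $H$ in the norm-resolvent sense. The operator $\sum_ih_i+\lambda\Sigma(\delta_M^\circ)$ differs from that regularized Hamiltonian by bounded terms. These vanish uniformly on $[0,T]$, because $\bar\delta_M\to|\varphi_0|^2$ uniformly. Duhamel's formula gives the strong convergence used in Section IV D.
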